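\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\nn}{[\![n]\!]}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{Smallest percolating sets of the Hamming graphs\\ up to the majority threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent In the $r$-neighbor bootstrap percolation on a graph $G$, a vertex is activated once $r$ of its neighbors are active. Let $m(G,r)$ be the least number of initially active vertices from which all of $G$ gets activated. For the Hamming graph $K_n^d$, we prove that
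$$m(K_n^d,r)=\frac{1+o(1)}{r}\sum_{x\in\{0,\ldots,n-1\}^d}\max\{r-x_1-\cdots-x_d,\,0\}$$
as $d\to\infty$, uniformly over all $n\ge2$ and all $r$ up to half the degree. Previous asymptotic formulas required either that $r$ be fixed or that $r<n$ and $d=o(\sqrt r)$. For $r<n$, we find the exact value $m(K_n^d,r)=\frac1{d+1}\binom{d+r}{d}$ whenever all prime factors of $d+1$ exceed $r$. We also improve both known bounds in every fixed dimension $d\ge3$.\\

\noindent {\bf AMS Mathematics Subject Classification\,(2020):} 05C35, 05D40, 60K35.
\end{abstract}

\section{Introduction}

Bootstrap percolation is a model for the irreversible spread of activity through a network. It originates in the work of Chalupa, Leath and Reich \cite{cha} on magnetic systems. Its basic extremal question asks how few active vertices suffice to activate the whole network.

All graphs here are finite and simple. In the {\sl $r$-neighbor bootstrap percolation process} on a graph $G$, the vertices of a set $A$ are active at the start, and each round activates every vertex that has at least $r$ active neighbors. If all vertices are eventually active, then $A$ is a {\sl percolating set}. We write $m(G,r)$ for the smallest size of such a set.

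We use the following notation. Let $\nn=\{0,1,\ldots,n-1\}$ and $a_+=\max\{a,0\}$, and let $e_1,\ldots,e_d$ be the unit vectors. The {\sl Hamming graph} $K_n^d$ has vertex set $\nn^d$, two vertices being adjacent if they differ in exactly one coordinate. It is regular of degree $d(n-1)$. The {\sl weight} of a vector $x$ is $|x|=x_1+\cdots+x_d$. A neighbor of $x$ is {\sl upper} or {\sl lower} according as its weight is larger or smaller than $|x|$. Thus $x$ has exactly $|x|$ lower neighbors. Put
$$B=\big\{x\in\nn^d \,\big|\, |x|\le r\big\}\qquad\text{and}\qquad M=M(n,d,r)=\sum_{x\in B}\big(r-|x|\big).$$

For $1\le r\le d(n-1)$, it is known that
\begin{equation}\label{low}
m(K_n^d,r)\ge\frac{M}{r}.
\end{equation}
This was obtained through an edge version of the process by Morrison and Noel \cite{mor} for $n=2$, by Bidgoli, Mohammadian and Tayfeh-Rezaie \cite{bid} for $n\ge r+1$, and by Miralaei, Mohammadian and Tayfeh-Rezaie \cite{mir} in general. (The multiple sum in \cite{mir} equals $M$: its index $i_j$ counts the coordinates that are at least $j$.) To our knowledge, \eqref{low} has been matched asymptotically in two regimes. The main theorem of \cite{bid} gives $m(K_n^d,r)=\frac{1+o(1)}{(d+1)!}r^d$ when $d\to\infty$, $d=o(\sqrt r)$ and $r<n$. At the other extreme, $m(K_n^d,r)=\frac{1+o(1)}{r!}d^{r-1}$ when $n,r$ are fixed and $d\to\infty$ \cite{mir,mor}. Exact values are known for $d\le2$ \cite{bid}, for hypercubes with $r\le3$ \cite{mor}, and, by recent work of Noel \cite{noel}, for infinitely many hypercubes with $r=4$.

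In this paper, we show that \eqref{low} is asymptotically tight all the way to the majority threshold. Namely, Theorem \ref{main} states that
$$m(K_n^d,r)=\Big(1+O\big(d^{-1/60}\big)\Big)\frac Mr\qquad\text{for all } n\ge2 \text{ and } 1\le r\le\frac{d(n-1)}2,$$
with an absolute implied constant. For instance, $m(K_2^{2r},r)=(\frac12+o(1))\binom{2r}{r}$. For every $r$ and $n\ge r+1$, we also prove that equality holds in \eqref{low} for infinitely many $d$ (Theorem \ref{exact}). The remaining hypotheses of the asymptotic formula are needed. It is false for fixed $d$, where we narrow the known bounds without determining the leading constant (Theorem \ref{fixed}), and the factor $\frac12$ in the range of $r$ cannot be increased (Section \ref{last}).

\section{Hamming graphs with large alphabets}

In this section, we assume that $n\ge r+1$. Then $|B|=\binom{d+r}{d}$ and $M=\binom{d+r}{d+1}$, so that $M/r=|B|/(d+1)$. This suggests partitioning $B$ into about $d+1$ percolating sets. We do so with a checksum of the kind used by Graham and Sloane \cite{gs} for constant weight codes. The first lemma holds for every $n$.

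\begin{lemma}\label{up}
Let $A\subseteq\nn^d$. If each $x\in B\setminus A$ has at least $r-|x|$ upper neighbors in $A$, then $A$ is a percolating set.
\end{lemma}

\begin{proof}
Once all vertices of weight less than $|x|$ are active, a vertex $x\notin A$ has at least $|x|+(r-|x|)_+\ge r$ active neighbors. The claim follows by induction on the weight.
\end{proof}

\begin{theorem}\label{exact}
Let $n,r,d$ be positive integers with $n\ge r+1$.
\begin{itemize}
\item[{\rm(i)}] If every prime factor of $d+1$ is larger than $r$, then
$$m(K_n^d,r)=\frac1{d+1}\binom{d+r}{d}.$$
\item[{\rm(ii)}] For every prime $p\le d$,
$$\frac1{d+1}\binom{d+r}{d}\le m(K_n^d,r)\le\frac1p\binom{d+r}{d}.$$
\end{itemize}
\end{theorem}

\begin{proof}
The lower bounds are \eqref{low}. For (i), let $h(x)=x_1+2x_2+\cdots+dx_d$ modulo $d+1$, and let $A_c=\{x\in B \,|\, h(x)=c\}$ for each residue $c$. Take $x\in B\setminus A_c$ and $1\le s\le r-|x|$. Since $s$ is invertible modulo $d+1$ and $c-h(x)\ne0$, there is $i\in\{1,\ldots,d\}$ with $si\equiv c-h(x)$. Then $x+se_i\in A_c$. By Lemma \ref{up}, each $A_c$ percolates, and the smallest one has at most $|B|/(d+1)$ elements.

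For (ii), define $A_c$ in the same way from
$$h(x)=x_1+2x_2+\cdots+(p-1)x_{p-1}+x_p \pmod p.$$
Take $x\in B\setminus A_c$ and put $t=r-|x|$. As above, each $s\le t$ not divisible by $p$ yields a vertex $x+se_i\in A_c$ with $i\le p-1$. This gives $t-\lfloor t/p\rfloor$ upper neighbors in $A_c$. At least $\lfloor t/p\rfloor$ more occur among $x+e_p,\ldots,x+te_p$. So each of the $p$ sets $A_c$ percolates.
\end{proof}

For example, $m(K_n^d,3)=(d+2)(d+3)/6$ whenever $n\ge4$ and $d\equiv0,4\pmod 6$. This answers a question from \cite{bid} for these parameters. Also, if $d+1$ is prime and $n>d$, then $m(K_n^d,d)$ is the $d$th Catalan number.

By a theorem of Baker, Harman and Pintz \cite{bhp}, the interval $[d-d^{0.525},d]$ contains a prime for all large $d$. This already removes the condition $d=o(\sqrt r)$ from the main theorem of \cite{bid}.

\begin{cor}
As $d\to\infty$, uniformly over all $r\ge1$ and $n\ge r+1$,
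$$m(K_n^d,r)=\frac{1+O(d^{-0.475})}{d+1}\binom{d+r}{d}.$$
\end{cor}

\section{Polynomial method}

Two polynomial arguments give lower bounds on $m(K_n^d,r)$. The method of Hambardzumyan, Hatami and Qian \cite{ham} attaches a univariate polynomial to each vertex, and it is the source of \eqref{low} in \cite{bid,mir}. Balister, Bollob\'as, Lee and Narayanan \cite{balister} use polynomials in the coordinates and obtain the bound $(r/d)^d$. We combine the two ideas into a family of bounds depending on a parameter $a$. The case $a=0$ is \eqref{low}.

\begin{theorem}\label{poly}
Let $n,r,d$ be positive integers and let $a\ge0$ be an integer with $u=r-da\ge1$. For a vector $k$ of $d$ nonnegative integers, put
$$\varphi(k)=\Big(u-\sum_{i=1}^d(k_i-a)_+\Big)_+.$$
Let $A$ be a percolating set of $K_n^d$, listed in any order. For $v\in A$, let $k_i(v)$ be the number of earlier elements of $A$ that differ from $v$ only in coordinate $i$. Then
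$$u|A|\ge\sum_{v\in A}\varphi\big(k(v)\big)\ge\sum_{k\in\nn^d}\varphi(k).$$
\end{theorem}

\begin{proof}
The first inequality is clear. Let $V_k$ be the space of polynomials in $\R[t]$ of degree less than $u$ that are divisible by $\prod_{i=1}^d(t-i)^{(k_i-a)_+}$. Then $\dim V_k=\varphi(k)$. Let $W$ be the space of all maps $f:\nn^d\to\R[t]$ of the form
$$f(x)=\sum_{k\in\nn^d}x_1^{k_1}\cdots x_d^{k_d}\,P_k(t)\qquad\text{with } P_k\in V_k.$$
These monomials are linearly independent as functions on $\nn^d$, so $\dim W=\sum_{k\in\nn^d}\varphi(k)$.

Suppose that $f\in W$ vanishes at $j$ points of a line in direction $i$. Modulo $(t-i)^{(j-a)_+}$, all terms with $k_i\ge j$ disappear. The restriction of $f$ to the line then becomes a vector-valued polynomial in $x_i$ of degree less than $j$ with $j$ zeros, so it is zero. Hence all values of $f$ on the line are divisible by $(t-i)^{(j-a)_+}$. Consequently, if $f$ vanishes at $k_i$ neighbors of $v$ in direction $i$ for each $i$, then $f(v)\in V_k$.

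If $|k|\ge r$, then $\sum_i(k_i-a)_+\ge u$ and $V_k=\{0\}$. Following the process, we see that any $f\in W$ vanishing on $A$ vanishes everywhere. Now impose the conditions $f(v)=0$ for $v\in A$ in the given order. The condition at $v$ lowers the dimension by at most $\dim V_{k(v)}$, and the final dimension is zero. This proves the second inequality.
\end{proof}

\begin{cor}\label{polycor}
If $n\ge r+1$, $a\ge0$ and $u=r-da\ge1$, then
$$m(K_n^d,r)\ge\frac1u\sum_{j=0}^d\binom dj a^j\binom{u+d-j}{d-j+1}.$$
\end{cor}

\begin{proof}
Group the vectors $k$ by the number $j$ of coordinates smaller than $a$. These coordinates and their values can be chosen in $\binom dja^j$ ways, and the sum of $\varphi(k)$ over the other coordinates is $\binom{u+d-j}{d-j+1}$.
\end{proof}

For $d=2$ and $a=\lfloor(r-1)/2\rfloor$, this bound is the exact value $\lfloor(r+1)^2/4\rfloor$ found in \cite{bid}. Note also that, by Theorem \ref{poly} with $a=0$, a percolating set of size $M/r$ is independent. No vertex has more than $d$ neighbors in an independent set. So, if $d+1$ is prime, the formula in Theorem \ref{exact}(i) holds if and only if $r\le d$.

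\section{High-dimensional Hamming graphs}

We now allow any $n\ge2$, and assume throughout this section that $1\le r\le d(n-1)/2$. The checksum construction no longer suffices, because $x+se_i$ need not be a vertex. We set
$$\eps=d^{-1/60},\qquad \ell=\min\{d,r\}\qquad\text{and}\qquad b_s=\big|\{x\in\nn^d \,|\, |x|\le s\}\big|.$$
All implied constants in this section are absolute, and `$d$ is large' means that $d$ exceeds an absolute constant. Our first lemma shows that any $d^{-2}|B|$ vertices may be added to the initial set at a cost of only $O(\eps M/r)$.

\begin{lemma}\label{ball}
We have $r|B|\le(d+1)M$.
\end{lemma}

\begin{proof}
A line in direction $i$ that meets $B$ does so in a segment $0\le x_i\le j$, on which $r-|x|\ge j-x_i$. Summing over these segments gives $\sum_{x\in B}x_i\le M$. Therefore $r|B|=M+\sum_{x\in B}|x|\le(d+1)M$.
\end{proof}

For small $r$, we follow the known construction for hypercubes described in \cite{bbmr,mor}, with a checksum in place of an approximate Steiner system.

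\begin{lemma}\label{small}
If $d$ is large and $r\le d^{1/3}$, then $m(K_n^d,r)\le(1+O(d^{-1/3}))M/r$.
\end{lemma}

\begin{proof}
Choose a residue $c$ modulo $d$ uniformly at random. Let $A_0$ be the set of vertices of weight $r$ with $\sum_i ix_i\equiv c$. Let $A$ consist of $A_0$, all vertices of weight at most $r-2$, and all vertices of weight $r-1$ with no neighbor in $A_0$. By Lemma \ref{up}, $A$ percolates. A vertex of weight $r-1$ has at least $d-r$ zero coordinates, so it lies in $A$ with probability at most $r/d$. Counting the pairs $(x,x+e_i)$ with $|x|\le r-2$ and $x_i=0$ gives $(d-r)b_{r-2}\le rb_{r-1}$. Using $b_{r-1}\le M$ and Lemma \ref{ball}, we get
\begin{equation*}
\E|A|\le\frac{|B|}d+b_{r-2}+\frac rd\,b_{r-1}\le\Big(1+O\Big(\frac{r^2}d\Big)\Big)\frac Mr.\qedhere
\end{equation*}
\end{proof}

For larger $r$, we need the Chernoff bounds in the following form.

\begin{theorem}[Chernoff, Hoeffding \cite{hoe}]\label{cher}
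Let $X$ be a sum of independent random variables with values in $[0,1]$, or the sum of a sample drawn without replacement from a list of numbers in $[0,1]$. Let $0<\theta\le1$ and $\mu>0$. If $\E X\ge\mu$, then $\Pr(X\le(1-\theta)\mu)\le e^{-\theta^2\mu/2}$. If $\E X\le\mu$, then $\Pr(X\ge(1+\theta)\mu)\le e^{-\theta^2\mu/3}$.
\end{theorem}

\begin{lemma}\label{tail}
If $0<\theta<1$ and $\theta^2\ell\ge24$, then $b_{(1-\theta)r}\le2e^{-\theta^2\ell/24}|B|$.
\end{lemma}

\begin{proof}
Let $\mu=(1-\theta/2)r/d$. As $\mu<(n-1)/2$, there is $\lambda\in(0,1)$ such that the distribution on $\nn$ with $\Pr(X=j)$ proportional to $\lambda^j$ has mean $\mu$. Given $X\ge i$, the variable $X-i$ is distributed as $X$ conditioned on $X\le n-1-i$. Thus $\Pr(X\ge i+j)\le\Pr(X\ge i)\Pr(X\ge j)$, and summing over $i,j\ge1$ gives $\E\binom X2\le\mu^2$. Hence
$$d\,\E X^2\le d(2\mu^2+\mu)\le 3r^2/\ell.$$
Let $x$ be a random vertex whose coordinates are independent copies of $X$. By Chebyshev's inequality, $(1-\theta)r<|x|<r$ with probability at least $1-12/(\theta^2\ell)\ge1/2$. Since $X\ge0$, we have $\E e^{-sX}\le\exp(-s\mu+s^2\E X^2/2)$ for $s\ge0$. Markov's inequality with the best $s$ yields
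$$\Pr\big(|x|\le(1-\theta)r\big)\le\exp\Big(-\frac{(\theta r/2)^2}{2d\,\E X^2}\Big)\le e^{-\theta^2\ell/24}.$$
Each vertex of weight at most $(1-\theta)r$ is at least as likely as each vertex of larger weight, and the lemma follows.
\end{proof}

In the next three lemmas, $d$ is large, $r\ge d^{1/3}$, and $k$ is an integer with $0\le k\le\eps d$. We put $d'=d-k$ and write vertices as $x=(z,y)$ with $z\in\nn^k$ and $y\in\nn^{d'}$. Call $x$ {\sl bad} if $|x|\le r+1$ and $|y|<(1-3\eps)r$.

\begin{lemma}\label{bad}
There are at most $d^{-2}|B|$ bad vertices.
\end{lemma}

\begin{proof}
At most $b_{(1-\eps)r}$ bad vertices have weight at most $(1-\eps)r$. At most $d\,b_{(1-\eps^2/2)r}$ have a coordinate that is at least $\eps^2r$, as one sees by subtracting $\lceil\eps^2r\rceil$ from that coordinate and using $\eps^2r\ge2$. By Lemma \ref{tail}, both numbers are $o(d^{-2}|B|)$.

Every other bad vertex has all coordinates below $\eps^2r$ and satisfies $|z|>2\eps r$. Permute the coordinates of such a vertex at random. Then $|z|/(\eps^2r)$ is the sum of a sample of numbers in $[0,1]$, and its mean is at most $3/(2\eps)$. By Theorem \ref{cher}, it exceeds $2/\eps$ with probability at most $e^{-1/(18\eps)}$. So there are at most $e^{-1/(18\eps)}b_{r+1}$ such vertices. This is $o(d^{-2}|B|)$, since $b_{r+1}\le(d+1)|B|$.
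\end{proof}

The following weight functions will take the place of the checksum.

\begin{lemma}\label{sigma}
There are nonnegative functions $\sigma_1,\ldots,\sigma_{r+1}$ on $\nn^{d'}$ such that, for all $y$ and $R$,
\begin{itemize}
\item[{\rm(i)}] $\sigma_R(y)=0$ if $|y|>R$, $\ \sigma_R(y)\le3/d$, and $\sigma_1(y)+\cdots+\sigma_{r+1}(y)\le3/4$;
\item[{\rm(ii)}] the sum of $\sigma_R$ over the upper neighbors of $y$ is $\one[|y|<R]+(R-|y|)\sigma_R(y)$;
\item[{\rm(iii)}] $\sum_y(2|y|-R)\sigma_R(y)=\sum_y\one[|y|<R]$.
\end{itemize}
\end{lemma}

\begin{proof}
For $J\subseteq\{1,\ldots,d'\}$, let $y^J$ be obtained from $y$ by setting the coordinates in $J$ to $n-1$. Define
$$\sigma_R(y)=\sum_{J}c_J\,\one\big[|y^J|=R\big],\qquad\text{where } c_J=\frac{|J|!\,(d'-|J|-1)!}{d'!}$$
and $J$ runs over the proper subsets of $\{1,\ldots,d'\}$. Imagine setting the coordinates of $y$ to $n-1$ one at a time, in a uniformly random order. For each $i\notin J$, the number $c_J$ is the probability that the order starts with the elements of $J$ and continues with $i$. During this procedure the weight never decreases, and it ends at $d'(n-1)\ge r+1$.

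The first claim of (i) is clear. If $|y^J|=R\le r+1$, then at most $d/2+1$ coordinates of $y^J$ equal $n-1$. So at least $d/3$ indices $i$ satisfy $|y^{J\cup\{i\}}|>R$. As the weight leaves the value $R$ at most once, we get $\frac d3\sigma_R(y)\le1$. Moreover, $|J|\le d/2+1$, and thus
$$\sum_{R=1}^{r+1}\sigma_R(y)\le\sum_{0\le j\le d/2+1}\frac1{d'-j}=\ln2+o(1)\le\frac34.$$

For (ii), fix $J$ and count the upper neighbors $w$ of $y$ with $|w^J|=R$. There are $|y^J|-|y|$ upper neighbors in the directions of $J$, and all of them satisfy $w^J=y^J$. After summing over $J$, these contribute $(R-|y|)\sigma_R(y)$. In a direction $i\notin J$, there is one such $w$ if $|y^J|<R\le|y^{J\cup\{i\}}|$, and there is none otherwise. So these directions contribute the expected number of steps at which the weight passes from below $R$ to at least $R$. This number is $\one[|y|<R]$.

Finally, (iii) is the sum of (ii) over $y$, because each $w$ is an upper neighbor of exactly $|w|$ vertices.
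\end{proof}

\begin{definition}
A {\sl demand} is a function on $\nn^d$ of the form
$$\delta(z,y)=\sum_{R=1}^{r+1-|z|}a_{z,R}\,\one[|y|<R],$$
where the $a_{z,R}$ are nonnegative integers with $\sum_R(a_{z,R}-1)_+\le\eps d$ for each $z$. Note that its support $\operatorname{supp}\delta$ is contained in $B$.
\end{definition}

\begin{lemma}\label{meet}
For every demand $\delta$, there is a set $A\subseteq\nn^d$ such that each $x\notin A$ has at least $\delta(x)$ upper neighbors in $A$, and
$$r|A|\le\big(1+O(\eps)\big)\Big(\sum_x\delta(x)+\eps^{-3}|\operatorname{supp}\delta|\Big)+O(\eps M).$$
\end{lemma}

\begin{proof}
For each $z$, add $\eps^{-3}$ to the last nonzero coefficient $a_{z,R}$, if there is one. The resulting coefficients $a'_{z,R}$ define the function $\delta'=\delta+\eps^{-3}\one[\delta>0]$. Put $p(z,y)=\sum_Ra'_{z,R}\sigma_R(y)$. By Lemma \ref{sigma}(i), $p(x)=0$ for $|x|>r+1$, and everywhere
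$$p(x)\le\frac34+\frac3d\big(\eps d+\eps^{-3}\big)\le\frac45.$$
For $R\le r+1$ and $|x|\le r+1$, the factor $2|y|-R$ is at least $(1-7\eps)r$ if $x$ is not bad, and it is always at least $-2r$. Hence Lemmas \ref{sigma}(iii), \ref{bad} and \ref{ball} give
\begin{equation}\label{mass}
(1-7\eps)r\sum_xp(x)\le\sum_x\delta'(x)+3rd^{-2}|B|=\sum_x\delta'(x)+O(\eps M).
\end{equation}

Form $A_0$ by including each vertex $x$ independently with probability $(1+\eps)p(x)$. Let $x\in\operatorname{supp}\delta$. By Lemma \ref{sigma}(ii), the expected number of upper neighbors of $x$ in $A_0$ is at least $(1+\eps)\delta'(x)$. Since $\delta'(x)\ge\eps^{-3}$, Theorem \ref{cher} shows that there are fewer than $\delta(x)$ of them with probability at most $e^{-1/(4\eps)}\le d^{-2}$. Let $A$ be $A_0$ together with all $x$ for which this happens. Then $\E|A|\le(1+\eps)\sum_xp(x)+d^{-2}|B|$, and the result follows from \eqref{mass} and Lemma \ref{ball}.
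\end{proof}

Lemma \ref{meet} is efficient when the nonzero values of $\delta$ are typically large. For the natural demand $(r-|x|)_+$, they may be bounded, as happens for $n=2$ and $r=d/4$. In that case, we change the order of activation so as to move the demand onto a sparse set, while keeping its total almost the same.

\begin{lemma}\label{conc}
Let $d$ be large, $r\ge d^{1/3}$ and $b_{r-1}>\eps^4M$. Then, for some $k\le\eps d$, there are a demand $\delta$ and a set $F\subseteq B$ such that
\begin{itemize}
\item[{\rm(i)}] if each $x\notin A$ has at least $\delta(x)$ upper neighbors in $A$, then $A\cup F$ percolates;
\item[{\rm(ii)}] $\sum_x\delta(x)+\eps^{-3}|\operatorname{supp}\delta|+r|F|\le(1+O(\eps))M$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $L=\lceil\eps^{-6}\rceil$, $K=\lfloor\eps d/L\rfloor$ and $k=KL$. Split $z$ into blocks $z^1,\ldots,z^L\in\nn^K$. Choose residues $c_1,\ldots,c_L$ modulo $K+1$ independently and uniformly, and let
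$$C_j=\Big\{w\in\nn^K \,\Big|\, \sum_{i=1}^Kiw_i\equiv c_j \pmod{K+1}\Big\}.$$
Say that block $j$ of $x=(z,y)$ is {\sl marked} if $z^j\in C_j$, and {\sl near} if $z^j+e_i\in C_j$ for some $i$. Such an $i$ is unique, and no block is both marked and near. The first marked block of $x$ is its {\sl leading block}. Let $g(x)$ be the number of near blocks before the leading block, and let $\kappa(x)$ be the number of nonzero coordinates in the leading block. If $x$ has no marked block, put $g(x)=\infty$. Define
$$H=\big\{x \,\big|\, |x|+g(x)\le r\big\},\qquad F=\big\{x \,\big|\, x\text{ has fewer than } r-|x| \text{ near blocks}\big\}.$$
Let $\delta(x)=r-|x|+\kappa(x)$ for $x\in H$, and $\delta(x)=0$ otherwise.

The functions $g$ and $\kappa$ depend only on $z$. Put $\rho=r-|z|-g$. If $\rho<0$, then $\delta(z,y)=0$ for all $y$. Otherwise,
$$\delta(z,y)=\sum_{R=1}^{\rho}\one[|y|<R]+(g+\kappa)\one[|y|<\rho+1].$$
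Since $g+\kappa\le L+K\le\eps d$ in this case, $\delta$ is a demand.

To prove (i), let $\psi(x)=|x|-\frac32\one[x\in H]$. It suffices to show that each $x\notin A\cup F$ has at least $r$ neighbors that lie in $A$ or have a smaller value of $\psi$.

First let $x\notin H$. All $|x|$ lower neighbors have smaller $\psi$, so assume that $t=r-|x|\ge1$. As $x\notin F$ and $g(x)>t$, the first $t$ near blocks of $x$ exist and precede all marked blocks. For $s\le t$, raising the appropriate coordinate of the $s$th near block by one gives a neighbor $v$ with $g(v)=s-1\le r-|v|$. Thus $v\in H$ and $\psi(v)=\psi(x)-\frac12$. This supplies the missing $t$ neighbors.

Now let $x\in H$. Every lower neighbor $x-se_i$ with $s\ge2$ has smaller $\psi$. Consider a lower neighbor $x-e_i$ with $i$ outside the leading block. That block stays marked and at most one other block changes, so $g(x-e_i)\le g(x)+1$. Hence $x-e_i\in H$, and it has smaller $\psi$. We have found $|x|-\kappa(x)$ lower neighbors with smaller $\psi$. Together with $\delta(x)$ upper neighbors in $A$, they make $r$ neighbors. This proves (i) for every choice of the residues.

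We turn to (ii). Consider the pairs $(v,i)$ in which $v\in H$ and $i$ is a nonzero coordinate of the leading block of $v$. This block is near for $x=v-e_i$, and it is preceded by $g(v)\le r-|x|-1$ near blocks. The vertex $x$ and the block determine $(v,i)$. So each $x$ arises from at most $(r-|x|)_+$ pairs, and
\begin{equation}\label{kappa}
\sum_{v\in H}\kappa(v)\le M.
\end{equation}
A given vertex has a marked block with probability at most $L/(K+1)=O(\eps^{-13}/d)$. Using $H\subseteq B$, Lemma \ref{ball} and $r\ge\eps^{-20}$, we obtain
\begin{equation}\label{sparse}
\E\sum_{v\in H}\big(r-|v|+\eps^{-3}\big)=O\Big(\frac{\eps^{-13}}d\Big)\big(M+\eps^{-3}|B|\big)=O(\eps M).
\end{equation}

It remains to bound $\E|F|$. Let $t_0=\lceil\eps^{-5}\rceil$. A vertex of $F$ has weight less than $r-t_0$ or has fewer than $t_0$ near blocks. The sequence $M_s=\sum_x(s-|x|)_+$ is the convolution of the sequence $s_+$ with $d$ copies of the indicator of $\nn$. Convolution preserves log-concavity of nonnegative sequences without internal zeros \cite{hog}. Therefore, for $1\le s\le r$,
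$$\frac{M_{s-1}}{M_s}\le\frac{M_{r-1}}{M_r}=1-\frac{b_{r-1}}M<1-\eps^4.$$
So the number of vertices of weight less than $r-t_0$ is at most
$$M_{r-t_0}\le e^{-1/\eps}M\le e^{-1/\eps}\eps^{-4}|B|.$$
Next, each $x\in B$ has at least $d/2$ coordinates smaller than $n-1$. The set $B$ is invariant under permutations of coordinates. Thus, by Theorem \ref{cher}, all but $e^{-k/16}|B|$ of its vertices have at least $k/4$ such coordinates in $z$. For any of these vertices, the blocks are near independently, with probabilities whose sum is at least $k/(4(K+1))\ge L/8$. As $t_0\le L/16$, fewer than $t_0$ blocks are near with probability at most $e^{-L/64}$. Altogether $\E|F|\le d^{-2}|B|$, and so $r\,\E|F|=O(\eps M)$. Combining this with \eqref{kappa} and \eqref{sparse}, we see that (ii) holds for some choice of the residues.
\end{proof}

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for all positive integers $n,r,d$ with $r\le d(n-1)/2$,
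$$\frac{M(n,d,r)}r\le m(K_n^d,r)\le\big(1+Cd^{-1/60}\big)\frac{M(n,d,r)}r.$$
\end{theorem}

\begin{proof}
The lower bound is \eqref{low}. Since $B$ percolates, Lemma \ref{ball} settles the upper bound for bounded $d$. So let $d$ be large. By Lemma \ref{small}, we may assume that $r\ge d^{1/3}$.

If $b_{r-1}\le\eps^4M$, apply Lemma \ref{meet} with $k=0$ and $\delta(x)=(r-|x|)_+=\sum_{R=1}^r\one[|x|<R]$. This demand has sum $M$, and its support has size $b_{r-1}$. We get a set $A$ with $r|A|\le(1+O(\eps))M$, which percolates by Lemma \ref{up}.

If $b_{r-1}>\eps^4M$, take $\delta$ and $F$ from Lemma \ref{conc}, and take $A$ from Lemma \ref{meet}. Then $A\cup F$ percolates and $r|A\cup F|\le(1+O(\eps))M$.
\end{proof}

For hypercubes, $M=\sum_{j<r}(r-j)\binom dj$. This sum is $(1+o(1))\binom d{r-1}$ if $r=o(d)$, and it equals $\frac r2\binom{2r}r$ if $d=2r$. In particular, the formula proved in \cite{mor} for fixed $r$ remains valid for all $r=o(d)$.

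\begin{cor}
Let $d\to\infty$. If $r=o(d)$, then $m(K_2^d,r)=\frac{1+o(1)}r\binom d{r-1}$. If $d$ is even, then $m(K_2^d,d/2)=\frac{1+o(1)}2\binom d{d/2}$.
\end{cor}

\section{Hamming graphs of fixed dimension}

Let $d\ge3$ be fixed, $r\to\infty$ and $n\ge r+1$. The bounds in \cite{bid} place $m(K_n^d,r)/r^d$ asymptotically between $\frac1{(d+1)!}$ and $\frac{2d-3}{2(d-1)^2d!}$. A random subset of $B$ of density about $1/d$ nearly satisfies the hypothesis of Lemma \ref{up}, which leads to the smaller upper constant $\frac1{d\cdot d!}$. This constant is correct for $d=1$ and $d=2$. We show that for $d\ge3$ the ratio stays bounded away from both $\frac1{(d+1)!}$ and $\frac1{d\cdot d!}$.

We write points of $\R^d$ as $x=(z,y)$ with $z\in\R$ and $y\in\R^{d-1}$. Let $\omega$ be the image of $\pi^{1-d}$ times Lebesgue measure on $\mathbb C^{d-1}$ under the map
$$\zeta\longmapsto\big(|\zeta_1+\cdots+\zeta_{d-1}|^2,\,|\zeta_1|^2,\ldots,|\zeta_{d-1}|^2\big).$$
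The projection of $\omega$ to the coordinates $y$ is Lebesgue measure on $[0,\infty)^{d-1}$, and $0\le z\le(\sum_i\sqrt{y_i})^2$ on the support of $\omega$. The next lemma tells us how to perturb the density $1/d$. The Gaussian integral in its proof is a classical device; see Scott and Sokal \cite{ss}.

\begin{lemma}\label{wave}
Let $g$ be a smooth compactly supported function on $\R^d$ that vanishes where $x_1+\cdots+x_d\ge1$. Then there is a smooth function $\tau$, vanishing on the same half-space, such that
$$\sum_{i=1}^d\int_0^\infty\tau(x+se_i)\,ds=g(x)\quad\text{for all } x,\qquad\text{and}\qquad\int_{[0,\infty)^d}\tau=\int g\,d\omega.$$
\end{lemma}

\begin{proof}
Let $P(\xi)=\sum_{i=1}^d\prod_{j\ne i}\xi_j$. For $\xi\in(0,\infty)^d$, the Gaussian integral gives
$$\int e^{-\xi\cdot x}\,d\omega(x)=\frac1{\det\big(\xi_1J+\operatorname{diag}(\xi_2,\ldots,\xi_d)\big)}=\frac1{P(\xi)},$$
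where $J$ is the all-ones matrix. By uniqueness of the Laplace transform, the distribution $P(\partial)\omega$ is the unit mass at the origin. So the smooth function $G(x)=\int g(x+w)\,d\omega(w)$ satisfies $P(-\partial)G=g$. It vanishes where $x_1+\cdots+x_d\ge1$. Put $\tau=(-\partial_1)\cdots(-\partial_d)G$. Then $\int_0^\infty\tau(x+se_i)\,ds=\prod_{j\ne i}(-\partial_j)G(x)$, and summing over $i$ proves the first identity. Integrating in all $d$ variables gives $\int_{[0,\infty)^d}\tau=G(0)$, which is the second.
\end{proof}

\begin{theorem}\label{fixed}
For every $d\ge3$, there is $\eta_d>0$ such that, for all sufficiently large $r$ and all $n\ge r+1$,
$$\Big(1-\frac1{2d}\Big)\frac{r^d}{d\cdot d!}\le m(K_n^d,r)\le(1-\eta_d)\frac{r^d}{d\cdot d!}.$$
\end{theorem}

\begin{proof}
Apply Corollary \ref{polycor} with $a=\lfloor r/d^2\rfloor$. After division by $r^d$, the bound tends to
$$\Lambda=\sum_{j=0}^d\binom dj\frac{d^{-2j}(1-1/d)^{d-j}}{(d+1-j)!}=\E\,\frac{1}{d^X(d+1-X)!},$$
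where $X$ is binomial with parameters $d$ and $1/d$. For $0\le j\le d$, we have
$$\frac{d\cdot d!}{d^j(d+1-j)!}\ge1-\frac{(j-1)(j-2)}{2d},$$
since the left side is $d/(d+1)$ for $j=0$ and $\prod_{i=0}^{j-2}(1-i/d)$ for $j\ge1$. As $\E[(X-1)(X-2)]=1-1/d<1$, we get $d\cdot d!\,\Lambda>1-\frac1{2d}$. This proves the lower bound.

For the upper bound, let $\beta>0$ and define
$$Q=[0,\beta]^{d-1},\qquad T=\bigcup_{i=1}^{d-1}\Big\{y \,\Big|\, 0\le y_i\le\tfrac25 \text{ and } 0\le y_j\le\beta \text{ for } j\ne i\Big\},\qquad S=T\setminus Q.$$
Fix $\beta<1/(20d)$ so small that $|y|+(\sum_i\sqrt{y_i})^2\le9/10$ on $T$. Choose a smooth function $\gamma$ on $\R^{d-1}$ with $0\le\gamma\le\one_T$ and $c=\int\gamma-\operatorname{vol}(S)>0$. Choose a smooth function $\chi:\R^d\to[0,1]$ with compact support in $\{x_1+\cdots+x_d<1\}$ that equals $1$ at all nonnegative vectors of weight at most $9/10$. Let $g(z,y)=\gamma(y)\chi(z,y)$. The properties of $\omega$ noted above give $\int g\,d\omega=\int\gamma$. Take $\tau$ from Lemma \ref{wave}.

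Let $\eta>0$ be a small constant, $h=\lceil\eta r\rceil$ and $Z=\{r-h+1,\ldots,r\}$. Form $A_0$ by including each $x\in B$ independently with probability $1/d+\eta^2-\eta\tau(x/r)$. Put
\begin{align*}
A_1&=\big\{(z,y)\in\nn^d \,\big|\, z\in Z \text{ and } y/r\in S\big\},\\
A_2&=\big\{x=(z,y)\in B \,\big|\, |y|\le h \text{ or } |x|\ge(1-\eta^2)r\big\},
\end{align*}
and $A=A_0\cup A_1\cup A_2$. Since $d\ge3$, we have $|A_2|=O(\eta^2r^d)$. Here and below, implied constants may depend on $d$, $\beta$ and $g$, but not on $\eta$. A vertex $x\in B$ has $d(r-|x|)$ upper neighbors in $B$. Comparing sums with integrals, we find that the expected number of them in $A_0$ is
$$(1+d\eta^2)(r-|x|)-\eta r\,g(x/r)+O(1).$$
Outside $A_2$, the surplus $d\eta^2(r-|x|)$ is at least $\eta^4r$. Also, if $y/r\in Q$, then $B$ contains at least $19r/20$ vertices of the form $(z,y)$. Thus, for small $\eta$, Theorem \ref{cher} and a union bound show that the following hold with probability tending to one as $r\to\infty$:
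\begin{itemize}
\item[(a)] each $x=(z,y)\in B\setminus A_2$ has at least $r-|x|-h\one_T(y/r)$ upper neighbors in $A_0$;
\item[(b)] for each integer vector $y$ with $y/r\in Q$, at least $9r/(10d)$ vertices $(z,y)$ lie in $A_0$;
\item[(c)] $|A|\le\big(\frac1{d\cdot d!}-c\eta+O(\eta^2)\big)r^d$.
\end{itemize}

Fix such an outcome. By (b), a vertex $(z,y)$ with $z\in Z$ and $y/r\in Q$ has at least
$$\Big((d-1)\Big(\frac25-\beta\Big)+\frac9{10d}\Big)r-O(1)\ge\frac{21}{20}r-O(1)$$
neighbors in $A_1\cup A_0$. So, after one round, all $(z,y)$ with $z\in Z$ and $y/r\in T$ are active. Now let $x=(z,y)\in B\setminus A_2$ with $y/r\in T$. Since $|y|>h$, the $h$ active vertices $(z',y)$ with $z'\in Z$ lie outside $B$. They are therefore upper neighbors of $x$ that were not counted in (a). Lemma \ref{up}, applied to the set of vertices active after one round, shows that $A$ percolates. Taking $\eta$ small enough in (c) completes the proof.
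\end{proof}

For $d=3$, the choice $a=\lfloor r/6\rfloor$ in Corollary \ref{polycor} gives the better lower constant $89/1728$. Hence
$$0.0515\,r^3<m(K_n^3,r)<r^3/18<0.0556\,r^3$$
for large $r$ and $n\ge r+1$. The corresponding constants in \cite{bid} are $1/24$ and $1/16$.

\section{Concluding remarks}\label{last}

Theorem \ref{main} does not extend to $r\le\alpha d(n-1)$ for any constant $\alpha>1/2$. To see this, let $r\le d(n-1)$ and let $A$ be a smallest percolating set, with $|A|=\beta n^d$. Then $\beta<1$. By minimality, each vertex of $A$ has fewer than $r$ neighbors in $A$. So Theorem \ref{poly} with $a=0$ gives
$$r|A|-e(A)\ge M\ge\Big(r-\frac{d(n-1)}2\Big)n^d,$$
where $e(A)$ is the number of edges inside $A$. Convexity, applied to the $dn^{d-1}$ lines, gives $e(A)\ge\frac d2\beta(\beta n-1)n^d$. Substituting and dividing by $1-\beta$, we obtain
$$\beta\ge\frac{2r-d(n-1)}{dn}.$$
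Now fix $n$ and $\alpha\in(\frac12,1]$, and let $r=\lfloor\alpha d(n-1)\rfloor$ with $d\to\infty$. The law of large numbers gives $M/r=(1-\frac1{2\alpha}+o(1))n^d$. Hence the ratio of $m(K_n^d,r)$ to $M/r$ is at least $2\alpha(1-1/n)-o(1)$, which exceeds $1$ when $n$ is large enough. This argument does not apply to $n=2$, and we do not know whether \eqref{low} is asymptotically tight for hypercubes at all thresholds above $d/2$.

We leave two further problems open. The first is to find the leading constant of $m(K_n^d,r)$ for fixed $d\ge3$, which Theorem \ref{fixed} determines only up to a factor $1-\frac1{2d}$. The second is to decide whether $m(K_n^d,r)=\big\lceil\frac1{d+1}\binom{d+r}d\big\rceil$ whenever $n\ge r+1$ and $d$ is large in terms of $r$, without the arithmetic condition of Theorem \ref{exact}(i).

\end{document}
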